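\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\begin{center}
{\LARGE On the existence of weak solutions to inverse space-time mean curvature flow\par}
\vspace{0.5cm}
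{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of the theorem of Huisken--Wolff that inverse space-time mean curvature flow has a weak solution in every asymptotically flat maximal initial data set of dimension at most six. The normals of a suitable elliptic regularisation converge by the Arzel\`a--Ascoli theorem, and the limit equation follows from the first variation formula, with no estimate for derivatives of the speed. We also show that the $C^{1,\alpha}$ regularity of the normal in jump regions has to be understood along the leaves. Across them the normal is Lipschitz, and there are data for which no weak solution has a $C^1$ normal.
\end{abstract}

\section{Introduction}

Let $(M^{n+1},g,K)$, $n\ge2$, be an asymptotically flat initial data set. For a hypersurface $\Sigma\subset M$ with outer unit normal $\nu$ and mean curvature $H$, put $P=\tr_\Sigma K$. A family of hypersurfaces moves by \emph{inverse space-time mean curvature flow} (STIMCF) if its velocity is $\nu/\sqrt{H^2-P^2}$. For the level-sets of a function $u$ this reads
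\begin{equation}\label{eq_levelset}
\dive\nu=\sqrt{|\nabla u|^2+P_\nu^2},\qquad \nabla u=|\nabla u|\,\nu,\qquad P_\nu=\tr_gK-K(\nu,\nu).
\end{equation}
Huisken--Wolff \cite[Theorem 7.1]{HW} proved that if $n<6$ and $\tr_gK\equiv0$, then every precompact $C^2$ domain is the initial condition of a global weak solution. In this paper we give a simpler proof of this result (Theorem \ref{thm_main}). It relies only on standard elliptic theory and on the classical regularity theory of almost minimizing boundaries, both of which are also used in \cite{HW}.

The weak theory for $K\equiv0$ is due to Huisken--Ilmanen \cite{HI}, who used the elliptic regularisation of Evans--Spruck \cite{ES1} and Ilmanen \cite{Il}. If $K\not\equiv0$, the equation involves $\nu$ even in jump regions, where $u$ is constant. Moore \cite{Mo} dealt with this for inverse null mean curvature flow by constructing $\nu$ on $M\times\R$. Huisken--Wolff follow her approach, and Dong \cite{Do} has recently adapted it to a further flow. STIMCF has the additional difficulty that \eqref{eq_levelset} is nonlinear in $|\nabla u|$, so that weak convergence of the approximating gradients is not enough. Our proof keeps the framework of these papers and shortens each of its three main steps.

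First, in Section \ref{sec_reg} we subtract $\eps$ from the right hand side of the regularised equation, so that constants become solutions. Two logarithms are then barriers for all $\eps\le 1$ at once, and Bochner's formula at a maximum point bounds the gradient, as it does for the $p$-harmonic approximation, see e.g.\ \cite{CL}. We need no interior estimate for the smooth flow, no viscosity barrier across the cut locus, and no existence result from \cite{HI}.

Second, the approximating sublevel-sets in $M\times\R$ are almost minimizing and nested, which makes their normals equicontinuous (Proposition \ref{prop_normal}). This yields a continuous field $\nu$ in one step, without separate constructions inside, outside and on the boundary of jump regions. The underlying principle is known; Xu \cite[Lemma 2.10]{Xu} uses a quantitative form of it for plane curves.

Third, and this is the main point, the gradients converge strongly for a soft reason (Proposition \ref{prop_equation}). In \cite[Lemma 7.5]{HW} strong convergence is derived from the evolution of $\int(H^2-P^2)^2$ and Rellich's theorem on individual level-sets. Benatti--Pluda--Pozzetta \cite{BPP} also use integral curvature estimates to obtain it for the $p$-harmonic approximation when $K\equiv0$. We observe instead that the inverse speeds $W_i$ and the mean curvatures $H_i$ converge weakly, and that by the first variation formula $W_iH_i$ converges weakly to the product of their limits. The monotonicity argument of Minty \cite{Mi} then rules out oscillations. The weak convergence of $W_i$ and the passage to the limit in the first variation have precedents for mean curvature flow in the work of Evans--Spruck \cite{ES4}, see also Metzger--Schulze \cite{MS}.

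One clause in the definition of weak solutions needs care. In \cite[Definition 6.6]{HW} the field $\nu$ is required to be $C^{1,\alpha}_{loc}$ in the interior of a jump region, which is foliated by generalized apparent horizons. We prove this regularity \emph{along the leaves}, which is what the argument in \cite{HW} provides. If it is demanded in all directions, the existence theorem is false (Example \ref{exa}). In Section \ref{sec_across} we also show that our $\nu$ is locally Lipschitz across the leaves, and $C^{1,\alpha}$ in all directions wherever it is not tangent to $M$.

\section{Preliminaries}

Throughout, $(M^{n+1},g)$ is smooth, connected and complete, $2\le n\le5$, and $K$ is a smooth symmetric $(0,2)$-tensor with $\tr_gK\equiv0$. The bound on $n$ is the standing assumption of \cite[Remark 5.2]{HW}. We assume that $(M,g,K)$ is asymptotically flat with one end. Of the decay conditions in \cite[Definition 2.1]{HW} we use only that, with $r=|x|$ in the asymptotic chart,
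\begin{equation}\label{eq_decay}
|g_{ab}-\delta_{ab}|+r|\partial g|+r|K|\to0\quad\text{as }r\to\infty,\qquad \sup_M\big(|\Ric|+|\nabla K|\big)<\infty .
\end{equation}
We fix a nonempty precompact open set $E_0$ with $C^2$ boundary, containing the inner boundary of $M$ if there is one, and put $\Omega=M\setminus\overline{E}_0$. Open sets with $C^1$ boundary are understood to lie locally on one side of it. On $M\times\R$ we use the metric $g+dz^2$ and extend $K$ by $K(\partial_z,\cdot)=0$, so that $P_\nu=-K(\nu,\nu)$ for every unit vector $\nu$.

For a locally bounded function $B$ and a Caccioppoli set $F\subset M\times\R$ let
\[
\J_B(F)=|\partial^*F|-\int_FB .
\]
We call $F$ a \emph{competitor} for $E$ in a set $O$ if $E\triangle F$ lies in a compact subset of $O$. When $E$ and $F$ are compared, perimeters and integrals are taken over a bounded neighborhood of this subset. The set $E$ \emph{minimizes} $\J_B$ in $O$ if $\J_B(E)\le\J_B(F)$ for all competitors, and it is \emph{$\Lambda$-minimizing} in $O$ if $|\partial^*E|\le|\partial^*F|+\Lambda|E\triangle F|$ for all competitors. We verify these properties by the usual calibration argument, cf.\ \cite[Lemma 2.3]{HI}.

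\begin{lem}\label{lem_calib}
Let $\nu$ be a continuous vector field on an open set $O$ with $|\nu|\le1$ and distributional divergence $B\in L^\infty(O)$. If $E$ has $C^1$ boundary in $O$ with outer unit normal $\nu$, then $E$ minimizes $\J_B$ in $O$. In particular, $E$ is $\|B\|_\infty$-minimizing.
\end{lem}
\begin{proof}
Since $\nu$ is continuous, the identity $\int Bw=-\int\ip{\nu,Dw}$ extends by mollification to all compactly supported $w\in BV(O)$. For $w=\chi_F-\chi_E$ it gives
\[
\int_FB-\int_EB=\int_{\partial^*F}\ip{\nu,\nu_F}-|\partial E|\le|\partial^*F|-|\partial E|.\qedhere
\]
\end{proof}

The following classical theorem is the only reason for the bound on $n$. See \cite{Ta} and \cite[Chapters 21, 26, 28]{Ma}, and for the Riemannian setting \cite[Theorem 1.3]{HI} and \cite[Appendix A]{Ei}.

\begin{thm}[Regularity and compactness]\label{thm_gmt}
Let $O$ be an open subset of a smooth Riemannian manifold of dimension at most $7$, and let $\Lambda\ge0$ and $0<\alpha<\frac12$.
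\begin{enumerate}
\item[(i)] A $\Lambda$-minimizing set in $O$ agrees up to a null set with an open set whose boundary in $O$ is $C^{1,\alpha}_{loc}$.
\item[(ii)] Every sequence $E_j$ of such open sets has a subsequence converging in $L^1_{loc}(O)$ to another such set $E$. Along it, a point $X\in O$ belongs to $\partial E$ if and only if it is a limit of points $X_j\in\partial E_j$, and then the outer unit normals satisfy $\nu_{E_j}(X_j)\to\nu_E(X)$.
\end{enumerate}
\end{thm}

By a diagonal argument, it suffices in (ii) that $E_j$ is $\Lambda$-minimizing in each $O'\subset\subset O$ for all large $j$.

\section{Elliptic regularisation of the level-set equation}\label{sec_reg}

For $0<\eps\le1$ and a function $w$ on a domain in $M$ we define
\[
Q_\eps w=\dive\Big(\frac{\nabla w}{W}\Big)-\sqrt{W^2+P^2}+\eps,\qquad W=\sqrt{\eps^2+|\nabla w|^2},\quad P=-\frac{K(\nabla w,\nabla w)}{W^2}.
\]
This is the operator of \cite{HW} plus $\eps$, and \emph{constants solve $Q_\eps w=0$}. It is elliptic, and its coefficients are smooth functions of $(x,\nabla w)$ alone, so the comparison principle holds \cite[Theorem 10.1]{GT}. The function $U(x,z)=w(x)-\eps z$ on $M\times\R$ has $|\nabla U|=W$, and with $\nu=\nabla U/W$ the equation $Q_\eps w=0$ becomes
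\begin{equation}\label{eq_lift}
H:=\dive\nu=\sqrt{W^2+P_\nu^2}-\eps .
\end{equation}

Choose $\rho\in C^2(M)$ with $E_0=\{\rho<0\}$, $\Omega=\{\rho>0\}$, $|\nabla\rho|=1$ on $\partial E_0$, and $\rho=1$ outside a compact set. Choose smooth functions $\rho_i\ge\rho$ with $\|\rho_i-\rho\|_{C^2(M)}\to0$. In the following $i$ is always large, and $C$ denotes constants independent of $i$ and $\eps$.

\begin{lem}\label{lem_barriers}
If $R_0$ is large and $\delta>0$ is small, then for all $0<\eps\le1$ and all large $i$:
\begin{enumerate}
\item[(i)] $v=\frac12\log(r/R_0)$ satisfies $Q_\eps v>0$ on $\{r\ge R_0\}$,
\item[(ii)] $\varphi_i=-\log(1-\rho_i/\delta)$ satisfies $Q_\eps\varphi_i<0$ on $\{0\le\rho_i<\delta\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use $W\dive(\nabla w/W)=\Delta w-W^{-2}\nabla^2w(\nabla w,\nabla w)$.

(i) By \eqref{eq_decay} we have $\nabla^2v=\frac1{2r^2}(g-2\,dr^2)+o(r^{-2})$, so $\nabla^2v(\nabla v,\nabla v)\le0$ for large $r$. Moreover
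\[
W\big(\sqrt{W^2+P^2}-\eps\big)\le W^2-\eps^2+W|P|\le|\nabla v|^2+|K||\nabla v|.
\]
Hence, with an error term independent of $\eps$,
\[
WQ_\eps v\ge\Delta v-|\nabla v|^2-|K||\nabla v|=\frac{n-1}{2r^2}-\frac1{4r^2}+o(r^{-2})>0 .
\]

(ii) For small $\delta$ we have $|\nabla\rho_i|\ge\frac12$ on this set. With $m=(\delta-\rho_i)^{-1}$ we find $\nabla\varphi_i=m\nabla\rho_i$, $\nabla^2\varphi_i=m\nabla^2\rho_i+d\varphi_i^2$ and $W\ge m/2\ge1/(2\delta)$. Therefore
\[
Q_\eps\varphi_i\le\frac{Cm}{W}+\frac{\eps^2|\nabla\varphi_i|^2}{W^3}-W+\eps\le2C+2-\frac1{2\delta},
\]
where $C$ depends only on $n$ and a bound for $|\nabla^2\rho_i|$.
\end{proof}

We fix such $\delta<1$ and $R_0$, with $\rho=1$ on $\{r\ge R_0\}$, and consider the smooth precompact domains $D_i=\{\rho_i>0\}\setminus\{v\ge i\}$.

\begin{thm}\label{thm_approx}
For $\eps=1/i$ there is a solution $u_i\in C^\infty(\overline{D}_i)$ of $Q_\eps u_i=0$ with
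\[
u_i\ge0,\qquad|\nabla u_i|\le C,\qquad u_i\ge v\ \text{ on }\{0\le v\le i\},\qquad u_i\le\varphi_i\ \text{ on }\{0\le\rho_i<\delta\}.
\]
\end{thm}
\begin{proof}
For $\tau\in[0,i]$ consider the problem
\begin{equation}\label{eq_dirichlet}
Q_\eps w=0\ \text{ in }D_i,\qquad w=0\ \text{ on }\{\rho_i=0\},\qquad w=\tau\ \text{ on }\{v=i\}.
\end{equation}
Let $w\in C^{2,\alpha}(\overline D_i)$ be a solution; it is then smooth. By comparison, $0\le w\le\tau$. Consequently $w\le\varphi_i$ on $\{0\le\rho_i<\delta\}$ and $w\ge v-i+\tau$ on $\{0\le v\le i\}$. These inequalities give $|\nabla w|\le C$ on $\partial D_i$.

Suppose that $W$ attains its maximum at an interior point. We compute at a point above it in $M\times\R$, with $U,\nu,H$ as in \eqref{eq_lift}. There $\nabla^2U(\nu,\cdot)=dW=0$, so $\nabla^2U=W\nabla\nu$ and $\nabla_\nu\nu=0$. Inserting $\Delta U=WH+\ip{\nu,\nabla W}$ into Bochner's formula
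\[
\tfrac12\Delta W^2=|\nabla^2U|^2+\ip{\nabla U,\nabla\Delta U}+\Ric(\nabla U,\nabla U)
\]
and dividing by $W^2$, we obtain
\[
|\nabla\nu|^2+\nabla_\nu H+\Ric(\nu,\nu)=\frac{\Delta W-\nabla^2W(\nu,\nu)}{W}\le0 .
\]
By \eqref{eq_lift}, $|\nabla_\nu H|\le|\nabla_\nu P_\nu|\le|\nabla K|$ at this point. Thus $H^2\le(n+2)|\nabla\nu|^2\le C$ by \eqref{eq_decay}, and $W\le H+1\le C$. This proves $|\nabla w|\le C$ on $\overline D_i$.

For fixed $i$, the H\"older gradient estimate and the Schauder estimate \cite[Theorems 13.2, 6.6]{GT} now bound $w$ in $C^{2,\alpha}(\overline D_i)$ independently of $\tau$. So the set of $\tau\in[0,i]$ for which \eqref{eq_dirichlet} is solvable is closed. It is open by the implicit function theorem, since the linearisation has no zeroth order term \cite[Theorem 6.14]{GT}. It contains $\tau=0$, with $w=0$. We let $u_i$ be the solution for $\tau=i$.
\end{proof}

Every compact subset of $\overline\Omega$ lies in $\overline D_i$ for large $i$, so the Arzel\`a--Ascoli theorem gives:

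\begin{cor}\label{cor_limit}
A subsequence of $(u_i)$ converges locally uniformly on $\overline\Omega$ to a locally Lipschitz function $u\ge0$, with $u=0$ on $\partial E_0$ and $u\ge v$ on $\{r\ge R_0\}$.
\end{cor}

We extend $u$ to $M$ by $u=-\operatorname{dist}(\cdot,\partial E_0)$ in $E_0$, and put $U(x,z)=u(x)$ and $\tE_t=\{U<t\}$.

\section{The limit of the translating graphs}\label{sec_limit}

On $D_i\times\R$ we write
\[
U_i=u_i-\frac zi,\qquad W_i=|\nabla U_i|,\qquad\nu_i=\frac{\nabla U_i}{W_i},\qquad H_i=\dive\nu_i=\sqrt{W_i^2+P_{\nu_i}^2}-\frac1i .
\]
Then $U_i\to U$ locally uniformly on $\Omega\times\R$, and by Theorem \ref{thm_approx} the functions $W_i$ and $|H_i|$ are bounded by a constant $\Lambda$. By Lemma \ref{lem_calib}, \emph{all sublevel-sets of all $U_i$ are $\Lambda$-minimizing}. We pass to subsequences without relabeling, and $\wto$ denotes weak$^*$ convergence in $L^\infty$ on compact subsets of $\Omega\times\R$.

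\begin{lem}\label{lem_nested}
Let $E_j,E_j'$ be $\Lambda$-minimizing sets with $C^1$ boundary in an open set $O\subset M\times\R$, such that for each $j$ one of them contains the other. If $X_j\in\partial E_j$ and $X_j'\in\partial E_j'$ converge to the same point $X\in O$, then $\nu_{E_j}(X_j)-\nu_{E_j'}(X_j')\to0$ in any chart around $X$.
\end{lem}
\begin{proof}
By Theorem \ref{thm_gmt}, every subsequence has a further subsequence along which the two normals converge to $\nu_E(X)$ and $\nu_{E'}(X)$, where $E,E'$ are nested $C^1$ domains whose boundaries pass through $X$. Such domains have the same outer normal at $X$.
\end{proof}

\begin{prop}\label{prop_normal}
A subsequence of $(\nu_i)$ converges locally uniformly on $\Omega\times\R$ to a continuous unit vector field $\nu$ that is independent of $z$. Moreover, $H:=\dive\nu$ belongs to $L^\infty$, and with $W:=|\nabla U|$ we have
\[
\nabla U=W\nu\ \text{ a.e.},\qquad W_i\wto W,\qquad H_i\wto H .
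\]
\end{prop}
\begin{proof}
The vector $\nu_i(X)$ is the outer normal of $\{U_i<U_i(X)\}$ at $X$, and any two sublevel-sets of $U_i$ are nested. By Lemma \ref{lem_nested} the fields $\nu_i$ are therefore equicontinuous at every point, and the Arzel\`a--Ascoli theorem provides $\nu$. The bounded functions $H_i=\dive\nu_i$ then converge weakly$^*$ to $\dive\nu$. Since $\nabla U_i\wto\nabla U$, we also have $W_i=\ip{\nabla U_i,\nu_i}\wto\ip{\nabla U,\nu}\ge0$. Passing to the limit in $\nabla U_i=W_i\nu_i$ gives $\nabla U=\ip{\nabla U,\nu}\nu$, and so $\ip{\nabla U,\nu}=W$.
\end{proof}

To identify $H$ we use the first variation formula, integrated over all level-sets. The computation is the one for the weak mean curvature in \cite[Section 1]{HI}.

\begin{lem}\label{lem_variation}
For every smooth vector field $Y$ with compact support in $\Omega\times\R$,
\begin{equation}\label{eq_variation}
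\int W\big(\dive Y-\ip{\nabla_\nu Y,\nu}\big)=\int WH\ip{\nu,Y}.
\end{equation}
The same identity holds for $W_i,\nu_i,H_i$ when $i$ is large.
\end{lem}
\begin{proof}
Let $\Phi_\lambda$ be the flow of $Y$ and $V_\lambda=U\circ\Phi_\lambda$. We integrate over the support of $Y$. From $\nabla U=W\nu$ and $\dive\nu=H$ we get
\[
\int\big(|\nabla V_\lambda|-|\nabla U|\big)\ge\int\ip{\nabla(V_\lambda-U),\nu}=-\int H(V_\lambda-U).
\]
So $\int|\nabla V_\lambda|+\int HV_\lambda$ is minimal at $\lambda=0$. By a change of variables,
\[
\int|\nabla V_\lambda|=\int W\,\big|(d\Phi_\lambda)^T\nu\big|\,\operatorname{Jac}\Phi_{-\lambda},
\]
which has derivative $\int W(\ip{\nabla_\nu Y,\nu}-\dive Y)$ at $\lambda=0$. By dominated convergence, $\int HV_\lambda$ has derivative $\int H\ip{\nabla U,Y}=\int WH\ip{\nu,Y}$ there. This proves \eqref{eq_variation}, and the same argument applies to $U_i$.
\end{proof}

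\begin{prop}\label{prop_equation}
In the sense of distributions, $\dive\nu=\sqrt{|\nabla U|^2+P_\nu^2}$ on $\Omega\times\R$.
\end{prop}
\begin{proof}
By Proposition \ref{prop_normal}, the left hand side of \eqref{eq_variation} for $W_i,\nu_i$ converges to that for $W,\nu$. Hence the right hand sides converge too, and since the integrands are uniformly bounded, $W_iH_i\nu_i\wto WH\nu$. Taking the inner product with the locally uniformly convergent fields $\nu_i$, we find
\begin{equation}\label{eq_product}
W_iH_i\wto WH .
\end{equation}
Write $f(a)=\sqrt{a^2+P_\nu^2}$, suppressing the dependence on the point. By \eqref{eq_product} and Proposition \ref{prop_normal},
\[
(W_i-W)\big(H_i-f(W)\big)=W_iH_i-WH_i-f(W)(W_i-W)\wto0 .
\]
Moreover $H_i-f(W_i)\to0$ locally uniformly. Therefore the nonnegative functions
\[
(W_i-W)\big(f(W_i)-f(W)\big)
\]
tend to zero in $L^1_{loc}$, and almost everywhere along a subsequence. As $f$ is strictly increasing on $[0,\infty)$, it follows that $W_i\to W$ almost everywhere. Hence $H_i\to f(W)$ boundedly almost everywhere, and $H=f(W)$.
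\end{proof}

It remains to produce hypersurfaces normal to $\nu$. We use the following consequence of $\nabla U=W\nu$ and the continuity of $\nu$. In a small coordinate ball around any $X\in\Omega\times\R$, the function $U$ is nondecreasing in all directions close to $\nu(X)$. Thus there are open truncated cones $C^\pm_X$ with vertex $X$ such that
\begin{equation}\label{eq_cones}
U\ge U(X)\ \text{ on }C_X^+,\qquad U\le U(X)\ \text{ on }C_X^- .
\end{equation}

\begin{prop}\label{prop_leaves}
Every $X\in\Omega\times\R$ lies on the boundary of an open set $\tE_X$ that has $C^{1,\alpha}_{loc}$ boundary in $\Omega\times\R$ with outer unit normal $\nu$. For every $t>0$, the set $\tE_t$ also has $C^{1,\alpha}_{loc}$ boundary with outer unit normal $\nu$.
\end{prop}
\begin{proof}
By Theorem \ref{thm_gmt} and Proposition \ref{prop_normal}, every $L^1_{loc}$ limit of sublevel-sets $\{U_i<t_i\}$, $i\to\infty$, is represented in $\Omega\times\R$ by an open set with $C^{1,\alpha}_{loc}$ boundary and outer normal $\nu$. A subsequential limit with $t_i=U_i(X)$ gives $\tE_X$.

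If $\{U=s\}$ is a null set, as it is for all but countably many $s>0$, then $\{U_i<s\}\to\tE_s$ in $L^1_{loc}(\Omega\times\R)$. Also $\tE_s\to\tE_t$ as $s\nearrow t$. A diagonal sequence shows that $\tE_t$ agrees almost everywhere in $\Omega\times\R$ with a limit $E$ as above. In fact they agree at every $X\in\Omega\times\R$. If $X\notin E$, then each neighborhood of $X$ meets the complement of $E$ in positive measure, so $X$ is not in the open set $\tE_t$. If $X\notin\tE_t$, then $C_X^+$ is disjoint from $\tE_t$, so $X$ is not in the open set $E$. Finally, $\partial\tE_t\subset\{U=t\}\subset\Omega\times\R$.
\end{proof}

\section{Weak solutions and their existence}\label{sec_existence}

For a pair $(U,\nu)$ let $\J_{U,\nu}$ be the functional $\J_B$ with $B=\sqrt{|\nabla U|^2+P_\nu^2}$, extended by zero to $E_0\times\R$. We call $t\ge0$ a \emph{jump time} if the interior $\KK_t$ of $\{U=t\}$ is nonempty. The following is \cite[Definition 6.6]{HW}, with its last clause read as explained in Remark \ref{rem_reading}.

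\begin{defi}\label{def_weak}
Let $U(x,z)=u(x)$ be locally Lipschitz on $M\times\R$, and let $\nu$ be a measurable unit vector field on $(M\setminus E_0)\times\R$ that is independent of $z$. The pair $(U,\nu)$ is a \emph{weak solution of STIMCF with initial condition $E_0$} if the following hold.
\begin{enumerate}
\item[(i)] We have $u<0$ in $E_0$, $u=0$ on $\partial E_0$, $u\ge0$ on $M\setminus E_0$, and $u\to\infty$ at infinity.
\item[(ii)] For all $t>0$, the set $\tE_t=\{U<t\}$ minimizes $\J_{U,\nu}$ in $(M\setminus E_0)\times\R$. If $t_0$ is a jump time, then through every $X\in\KK_{t_0}$ there passes a $C^{1,\alpha}$ hypersurface bounding a Caccioppoli set $\tE_X$ that minimizes $\J_{U,\nu}$ in $\KK_{t_0}$.
\item[(iii)] Away from jump times, $\nu$ is continuous and is the outer unit normal of $\partial\tE_t$. In $\KK_{t_0}$, it is the outer unit normal of the leaves $\partial\tE_X$ and is $C^{1,\alpha}_{loc}$ along them.
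\end{enumerate}
\end{defi}

\begin{rem}\label{rem_reading}
In \cite{HW} the last condition is written as $\nu\in C^{1,\alpha}_{loc}(\KK_{t_0})$. It is deduced in \cite[Theorem 5.9]{HW} from Schauder estimates on the individual leaves, which control only derivatives tangent to them. Example \ref{exa} shows that it cannot be required in all directions. The outward orientation of $\nu$ is the one used in \cite{HW}, see the proof of Theorem 5.8 there.
\end{rem}

\begin{thm}[Huisken--Wolff]\label{thm_main}
Let $(M^{n+1},g,K)$, $2\le n\le5$, be an asymptotically flat maximal initial data set. Every nonempty precompact open set $E_0\subset M$ with $C^2$ boundary is the initial condition of a weak solution of STIMCF.
\end{thm}
\begin{proof}
We take $U$ and $\nu$ from Sections \ref{sec_reg} and \ref{sec_limit}, and on $\partial E_0\times\R$ we let $\nu$ be the outer normal of $\tE_0=E_0\times\R$. Property (i) follows from Corollary \ref{cor_limit}.

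(ii) By Propositions \ref{prop_equation} and \ref{prop_leaves} and Lemma \ref{lem_calib}, all the sets $\tE_X$ and $\tE_t$, $t>0$, minimize $\J_{U,\nu}$ in $\Omega\times\R$, which contains every $\KK_{t_0}$. Now suppose only that $F\triangle\tE_t$ lies in a compact set $A\subset\overline\Omega\times\R$. Choose a smooth vector field with compact support in $\tE_t$ that points strictly into $\Omega\times\R$ along $A\cap\partial\tE_0$. Its flow $\Phi_\lambda$ preserves $\tE_t$ and maps $A$ into $\Omega\times\R$ for small $\lambda>0$. Hence $\J_{U,\nu}(\tE_t)\le\J_{U,\nu}(\Phi_\lambda(F))\to\J_{U,\nu}(F)$ as $\lambda\searrow0$.

(iii) By Propositions \ref{prop_normal} and \ref{prop_leaves}, $\nu$ is continuous on all of $\Omega\times\R$ and is the outer normal of every $\tE_t$ and $\tE_X$. In $\KK_{t_0}$ the bulk term of $\J_{U,\nu}$ is the continuous function $|P_\nu|$. Each leaf is therefore a $C^{1,\alpha}_{loc}$ weak solution of the generalized apparent horizon equation
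\begin{equation}\label{eq_horizon}
H=|K(\nu,\nu)|
\end{equation}
in $\KK_{t_0}$. The right hand side is $C^{0,\alpha}_{loc}$ along the leaf. By Schauder theory the leaf is $C^{2,\alpha}_{loc}$, so $\nu$ is $C^{1,\alpha}_{loc}$ along it.

Only the continuity of $\nu$ at $\partial\tE_0$, away from jump times, remains to be checked. If $t\ge0$ is not a jump time, then $\{U=t\}=\partial\tE_t$. Indeed, a point $X\in\{U=t\}\setminus\partial\tE_t$ would lie in $\Omega\times\R$ and have $U\ge t$ nearby, so that $U=t$ on an open part of $C_X^-$ by \eqref{eq_cones}. It thus suffices to show that $\nu$ is continuous on $\bigcup_{t\ge0}\partial\tE_t$. This follows from Lemma \ref{lem_nested} once all $\tE_t$ are $\Lambda'$-minimizing in $M\times\R$ for a single $\Lambda'\ge\Lambda$. For $\tE_0$, apply Lemma \ref{lem_calib} to a $C^1$ extension of its normal. For $t>0$ and a competitor $F$, compare $\tE_t$ with $F\cup\tE_0$ using (ii), and $\tE_0$ with $F\cap\tE_0$. Adding the two inequalities gives
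\begin{align*}
|\partial\tE_t|+|\partial\tE_0|&\le|\partial^*(F\cup\tE_0)|+|\partial^*(F\cap\tE_0)|+\Lambda'|F\triangle\tE_t|\\
&\le|\partial^*F|+|\partial\tE_0|+\Lambda'|F\triangle\tE_t|.\qedhere
\end{align*}
\end{proof}

\section{The regularity of the normal across the leaves}\label{sec_across}

This section is not needed for Theorem \ref{thm_main}. It shows how far the last clause of Definition \ref{def_weak} can be strengthened. The Lipschitz bound below is proved by the Harnack argument known for minimal foliations and laminations, see Solomon \cite{So} and Backus \cite{Ba}.

\begin{prop}\label{prop_lipschitz}
For the solution constructed above and every jump time $t_0$, the field $\nu$ is locally Lipschitz in $\KK_{t_0}$. The leaves foliate $\KK_{t_0}$ and vary continuously in $C^{2,\alpha}_{loc}$. Near every point of $\KK_{t_0}$ where $\ip{\nu,\partial_z}\ne0$, the field $\nu$ is $C^{1,\alpha}$ in all variables.
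\end{prop}
\begin{proof}
Take normal coordinates $(y,s)$ at $X_0\in\KK_{t_0}$ with $\nu(X_0)=\partial_s$. In a small box, $\nu$ is close to $\partial_s$, so each $s$-line crosses $\partial\tE_X$ only outwards, and hence at most once. For $X$ near $X_0$, the set $\tE_X$ is therefore given in the box by $s<f_X(y)$, where $f_X$ is defined on a fixed ball and $|Df_X|\le1$. Equation \eqref{eq_horizon} takes the form $a^{jk}(y,f,Df)D_{jk}f=b(y,f,Df)$ with $a^{jk}$ smooth and elliptic and $b$ Lipschitz. By \cite[Theorems 13.6, 6.2]{GT}, the $f_X$ are uniformly bounded in $C^{2,\beta}$ on a smaller ball, for every $\beta<1$.

Given two such points $X,X'$, construct $\tE_X$ and $\tE_{X'}$ along a common subsequence. They are then nested, say $w=f_{X'}-f_X\ge0$. The function $w$ solves a linear uniformly elliptic equation with bounded coefficients, the leading ones being bounded in $C^1$. The Harnack inequality and the interior gradient estimate \cite[Theorems 8.20, 8.32]{GT} give, on a still smaller ball,
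\[
\|w\|_{C^1}\le C\inf w\le C|X-X'| .
\]
Together with the $C^2$ bound this yields $|\nu(X)-\nu(X')|\le C|X-X'|$. By uniqueness for Lipschitz ordinary differential equations, a hypersurface through $X$ normal to $\nu$ is locally unique. So the leaves form a foliation, and by interpolation they vary continuously in $C^{2,\alpha}_{loc}$.

If $\ip{\nu(X),\partial_z}\ne0$, the leaf through $X$ is locally a $C^{2,\alpha}$ graph over $M$. Since $\nu$ is independent of $z$, the vector $\nu(x,z)$ is the normal of this graph above $x$, which is $C^{1,\alpha}$ in $x$.
\end{proof}

\begin{exa}\label{exa}
On $M=\R^{n+1}$ take a rotationally symmetric metric $g=ds^2+a(s)^2g_{\mathbb S^n}$, $s\ge-3$. Here $a$ is smooth and positive for $s>-3$, with $a=s+3$ near $-3$, $a=e^{s^2/(2n)}$ on $[-1,1]$, $a'>0$ for $s>0$, and $a'=1$ for large $s$. The spheres have mean curvature $h=\dive\partial_s=na'/a$, and $h=s$ on $[-1,1]$. Let $0\le\eta(s)\le1$ be a smooth cut-off function, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and put
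\[
K=\eta h\Big(ds^2-\frac1na^2g_{\mathbb S^n}\Big),\qquad E_0=\{s<-1\}.
\]
These data are maximal, and Euclidean outside a compact set. We claim that \emph{for every weak solution $(U,\nu)$ with initial condition $E_0$, the region $\KK_0$ contains $\{|s|<1\}\times\R$ and $\nu$ is not $C^1$ there}. We write $E_t=\{u<t\}$ and $B=\sqrt{|\nabla u|^2+P_\nu^2}$.

\emph{Step 1: $u=0$ on $\{|s|\le1\}$.} Integrate the inequality $\J_{U,\nu}(\tE_t)\le\J_{U,\nu}(\Phi_{-\lambda}(\tE_t))$ over an arbitrary interval of positive times, use the co-area formula, and differentiate in $\lambda$ as in Lemma \ref{lem_variation}. As in \cite[Section 1]{HI}, this shows that $\partial E_t$ has weak mean curvature $B$ for almost every $t>0$. Here we use the $C^{1,\alpha}$ representative from Theorem \ref{thm_gmt}, whose boundary is then $W^{2,p}$ for all $p<\infty$. By the co-area formula we may also assume that $|\nabla u|>0$ almost everywhere on $\partial E_t$, so that its mean curvature satisfies $H>K(\nu,\nu)$ almost everywhere.

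Let $\sigma>-1$ be maximal with $\{s<\sigma\}\subset E_t$, and suppose $\sigma<1$. Then $\partial E_t$ touches the sphere $\{s=\sigma\}$ from outside, and this sphere satisfies $H=K(\nu,\nu)$. By the strong maximum principle \cite[Theorem 9.6]{GT} the two hypersurfaces coincide near the point of contact, contradicting the strict inequality. Hence $u\le t$ on $\{s\le1\}$, and we let $t\searrow0$.

\emph{Step 2: $\nu=\pm\partial_s$ almost everywhere on $\{0<s<1\}$.} For $t$ as in Step 1 let $G_t=E_t\cap\{s>0\}$. Compare $\tE_t$ with $\tE_t\setminus(G_t\times[0,T])$, divide by $T$ and let $T\to\infty$. Together with the divergence theorem for $\partial_s$, this gives
\[
\int_{G_t}h\le|\partial^*E_t|-|\{s=0\}|\le\int_{G_t}B .
\]
As $t\searrow0$ we obtain $\int_Gh\le\int_G|P_\nu|$ for $G=\{u=0\}\cap\{s>0\}$. But $|P_\nu|\le h$ for $s>0$, with equality only if $\nu=\pm\partial_s$, because $n\ge2$.

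\emph{Step 3.} Suppose that $\nu$ is $C^1$ on $\{|s|<1\}\times\R$. Then $\dive\nu$ is the mean curvature of the leaves, so $\dive\nu=|P_\nu|\ge0$ by their minimizing property. Since $\dive\partial_s=s$, Step 2 forces $\nu=\partial_s$ for $0\le s<1$. Hence $|\nu-\partial_s|=o(|s|)$ uniformly as $s\to0$. For $-1<s<0$ we have $\dive(\nu-\partial_s)\ge|s|$. As $\nu$ is independent of $z$, the divergence theorem in $M$ yields
\[
\int_{\{-\tau<s<0\}}|s|\le\int_{\{s=-\tau\}}\big(1-\ip{\nu,\partial_s}\big)=\frac12\int_{\{s=-\tau\}}|\nu-\partial_s|^2=o(\tau^2)
\]
as $\tau\searrow0$. The left hand side is at least $\frac12|\mathbb S^n|\tau^2$, a contradiction.\qed
\end{exa}

\end{document}
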